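\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\ex}{\operatorname{ex}}

\title{Random Affine Maps\\ and the Tur\'an Number of the $3$-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By combining random affine maps with a new count of triangulations, we construct $4$-uniform hypergraphs with $\Omega(n^{26/7})$ edges and no triangulated $3$-sphere, thereby proving the lower bound in the three-dimensional case of a conjecture of Newman and Pavelka. For spheres without empty triangles, we exceed the conjectured bound by a power of $n$.
\end{abstract}

\section{Introduction}

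Given a closed connected $d$-dimensional manifold $X$, the Tur\'an number $\ex(n,X)$ is the largest number of edges in a $(d+1)$-uniform hypergraph on $n$ vertices in which no set of edges forms the facets of a triangulation of $X$. The starting point of the subject is the theorem of Brown, Erd\H{o}s and S\'os~\cite{BES} that
$$\ex(n,S^2)=\Theta\left(n^{5/2}\right).$$
Prompted by questions of Linial, Kupavskii, Polyanskii, Tomon and Zakharov~\cite{KPTZ} extended this to all orientable surfaces and Sankar~\cite{San} to all non-orientable ones. In higher dimensions, Long, Narayanan and Yap~\cite{LNY} proved that $\ex(n,X)=O(n^{d+1-\lambda_d})$ for some $\lambda_d>0$ and every triangulable $X$, but the correct exponent is not known even for $S^3$.

For spheres, Newman and Pavelka~\cite{NP} obtained the upper bound
\begin{equation}\label{upper}
\ex(n,S^d)=O\left(n^{d+1-\frac{1}{2^{d-1}}}\right),
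\end{equation}
while taking cones over the construction of Brown, Erd\H{o}s and S\'os gives
\begin{equation}\label{cone}
\ex(n,S^d)=\Omega\left(n^{d+\frac12}\right).
\end{equation}
To improve on~\eqref{cone} by the deletion method, one needs to know how many spheres there are to delete. This leads to a well-known question of Gromov~\cite{Gro}, which asks whether the number of triangulations of $S^d$ is at most exponential in the number of facets. The main result of~\cite{NP} is conditional on a positive answer.

\begin{theorem}[Newman--Pavelka]\label{NPthm}
Let $d\ge3$ and suppose that, up to isomorphism, there are $2^{O(N)}$ triangulations of $S^d$ with $N$ facets. Then
$$\ex(n,S^d)=\Omega\left(n^{d+1-\frac{d+1}{2^{d+1}-2}}\right).$$
\end{theorem}

Newman and Pavelka conjectured that this is the true order of magnitude, so that $\ex(n,S^3)=\Theta(n^{26/7})$. They proved the lower bound unconditionally only for a restricted class of spheres, containing the shellable ones, for which an exponential bound is available.

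Our first result removes the hypothesis when $d=3$. In fact, it excludes all $3$-manifolds at once.

\begin{theorem}\label{main}
There are $4$-uniform hypergraphs with $n$ vertices and $\Omega(n^{26/7})$ edges which contain no triangulation of any closed $3$-manifold. In particular,
$$\ex(n,S^3)=\Omega\left(n^{26/7}\right).$$
\end{theorem}

For $d>3$, we may add $d-3$ new sets of $n$ vertices and extend every edge in all possible ways by one vertex from each set. In a triangulated closed $d$-manifold, the link of a face with $d-3$ vertices is a three-dimensional simplicial homology manifold and hence a closed $3$-manifold. We therefore improve~\eqref{cone} in every dimension.

\begin{corollary}\label{higher}
For every $d\ge3$ and every closed $d$-manifold $X$,
$$\ex(n,X)=\Omega\left(n^{d+\frac57}\right).$$
\end{corollary}

The exponent $26/7$ comes from the \emph{box} $K^{(4)}_{2,2,2,2}$, which is the boundary of the four-dimensional cross-polytope. Taking a connected sum with a box adds $4$ vertices and $14$ facets, so connected sums of boxes become abundant in a random hypergraph once its density passes $n^{-4/14}$. However, boxes are precisely where the deletion method is known to be wasteful. Building on work of Gunderson, R\"odl and Sidorenko~\cite{GRS}, Conlon, Pohoata and Zakharov~\cite{CPZ} showed that if the edges are defined by random multilinear maps, then boxes come in large families, obtained by sliding vertices along lines, and a whole family can be destroyed for much less than its size.

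Using this idea, we go beyond the conjectured exponent for a large class of spheres. An \emph{empty triangle} is a set of three pairwise adjacent vertices which is not a face. Let $\mathcal T$ be the family of triangulations of $S^3$ without empty triangles and define $\ex(n,\mathcal T)$ in the obvious way. The family $\mathcal T$ contains the connected sums of boxes. It also contains the joins of a $4$-cycle with an even cycle, which, by two applications of the Cauchy--Schwarz inequality, are enough to give~\eqref{upper} for $d=3$.

\begin{theorem}\label{second}
The family of triangulated $3$-spheres without empty triangles satisfies
$$\ex(n,\mathcal T)=\Omega\left(n^{41/11}\right).$$
\end{theorem}

The following table collects the exponents. Those in the column for Theorem~\ref{NPthm} are conditional.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Bound \eqref{cone} & Theorem~\ref{NPthm} & Theorems~\ref{main} and~\ref{second} & Upper bound\\
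\hline
$S^3$ & 3.500 & 3.714 & 3.714 & 3.750\\
$\mathcal T$ & 3.500 & 3.714 & 3.727 & 3.750\\
\hline
\end{tabular}
\end{center}

Both theorems come from the same construction, though only Theorem~\ref{second} makes use of its linear structure. We do not settle the upper bound in the Newman--Pavelka conjecture. Theorem~\ref{second} shows that any proof of it must produce spheres with empty triangles, and in Section~\ref{empty} we describe what stops our method from disproving it.

Nor do we answer Gromov's question. Instead, we show that the superexponential factor in the number of $4$-partite $3$-manifolds is controlled by how far they are from having the least possible number of facets. Along the way, we obtain the following bound. It may be compared with the result of Chapuy and Perarnau~\cite{CP} that there are $2^{O(N)}N^{N/6}$ coloured triangulations of $3$-manifolds with $N$ tetrahedra if these are not required to be simplicial complexes.

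\begin{corollary}\label{counting}
Up to isomorphism, at most $2^{O(N)}N^{N/10}$ simplicial complexes with $N$ facets triangulate a closed connected $3$-manifold.
\end{corollary}

\section{New lower bounds for the Tur\'an number of the $3$-sphere}

\subsection{Topological preliminaries}

From now on, a \emph{manifold} is a simplicial complex triangulating a closed connected $3$-manifold. We use the following standard facts. Every triangle lies in exactly two facets, the link of every edge is a cycle, the link of every vertex is a triangulated $2$-sphere and the dual graph, whose vertices are the facets and whose edges are the triangles, is connected. Since the Euler characteristic is zero, a manifold with $v$ vertices and $N$ facets has $2N$ triangles and $N+v$ edges. In particular, $N\le v^2$. Trivially, $4\le v\le 4N$.

Suppose that the triangles of a manifold $M$ are listed in some order. We call a triangle \emph{forced} if, for one of its edges $e$, it is the last triangle in the list containing $e$. By walking around $e$, we see that the two facets containing a forced triangle are joined in the dual graph by a path of earlier triangles. By induction, the unforced triangles form a connected spanning subgraph of the dual graph, so there are $N-1+h$ of them for some $h\ge0$. The \emph{defect} $h(M)$ is the least value of $h$ over all orders.

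The next claim is a version of the argument used to count locally constructible manifolds~\cite{BZ,DJ} (see also~\cite{Ben} for the link with discrete Morse theory).

\begin{claim}\label{code}
For any $h\ge0$, there are at most $2^{17N}N^h$ isomorphism types of manifolds with $N$ facets and defect at most $h$.
\end{claim}

\begin{proof}
Fix a linear order on the vertices of $M$ and regard $M$ as $N$ disjoint tetrahedra with ordered vertices, whose $4N$ sides are glued in pairs by order-preserving maps. The pairing determines $M$. Fix also an optimal list of the triangles, a rooted spanning tree of the dual graph made of unforced triangles and, for each forced triangle, one edge at which it is last.

For each side, we record one of nine possibilities. It may lead to the parent in the tree. It may lead to a child, in which case we record which of the four sides of the child it meets. It may be unforced but outside the tree. Finally, it may be forced, in which case we mark which of its three edges was chosen. Reading the tetrahedra in breadth-first order, we obtain one of at most $9^{4N}$ records, from which the gluings along the tree can be recovered. We also record the pairing of the $2h(M)$ unforced sides outside the tree, for which there are at most $(4N)^{h(M)}\le 16^NN^h$ choices. Since $9^4\cdot16<2^{17}$, it remains to recover the forced gluings.

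Given a side $\sigma$ which is not yet glued, walk around its marked edge $e$, starting away from $\sigma$ and crossing known gluings, until reaching another unglued side $\sigma'$. If the marked edge of $\sigma'$ is the edge we have been following, glue $\sigma$ to $\sigma'$. This step is always correct, because only one triangle of $M$ is last at $e$. Moreover, it can be carried out whenever $\sigma$ is a side of the earliest triangle which is not yet glued, since all other triangles containing $e$ are then known. Repeating it therefore recovers $M$.
\end{proof}

We will bound the defect in two ways. The first uses the following inequality of Burton, Datta, Singh and Spreer~\cite{BDSS}, for which we include a short proof.

\begin{proposition}\label{sep}
Let $G$ be the graph of a triangulated $2$-sphere with $m$ vertices. Choose $t\in[0,1]$ uniformly at random and then keep each vertex independently with probability $t$. The number $c(G)$ of components in the subgraph induced by the kept vertices satisfies $\E[c(G)]-1\le (m-8)/20$.
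\end{proposition}

\begin{proof}
For $m=4$, we have $\E[c(G)]=4/5$. For $m>4$, it is classical~\cite{SR} that there is an edge $yz$ whose contraction gives a triangulated $2$-sphere $G'$. Condition on $t$ and on the fate of all vertices other than $y$ and $z$. Suppose that those which are kept induce $c_0$ components and let $Y$ and $Z$ be the sets of these components which contain a neighbour of $y$ and of $z$, respectively. The conditional expectations of $c(G)$ and $c(G')$ are
$$c_0+t(1-t)(2-|Y|-|Z|)+t^2(1-|Y\cup Z|)\qquad\text{and}\qquad c_0+t(1-|Y\cup Z|),$$
whose difference is $t(1-t)(1-|Y\cap Z|)$. Since $y$ and $z$ have two common neighbours, $Y\cap Z$ is empty with probability at most $(1-t)^2$. Hence,
$$\E[c(G)]-\E[c(G')]\le\int_0^1t(1-t)^3\,dt=\frac1{20},$$
and the result follows by induction.
\end{proof}

We apply this by averaging over all orders of the vertices, a device used in~\cite{BD,MN} to bound Betti numbers and the rank of the fundamental group. Together with Claim~\ref{code}, the resulting estimate proves Corollary~\ref{counting}.

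\begin{claim}\label{tenth}
Every manifold $M$ with $N$ facets has $h(M)\le N/10$.
\end{claim}

\begin{proof}
Give the vertices independent uniform heights in $[0,1]$. For each vertex $x$, let $L_x$ be the subgraph of the graph of its link induced by the vertices lower than $x$ and let $c_x$ be the number of components of $L_x$. The triangles whose highest vertex is $x$ correspond to the edges of $L_x$.

We treat the vertices from highest to lowest. At $x$, we choose a maximal spanning forest of $L_x$, list the triangles corresponding to the edges outside the forest and then list those corresponding to the forest by repeatedly removing a leaf. The triangle listed when the leaf $y$ is removed is the last one containing $xy$. There are therefore at least $\sum_x(|V(L_x)|-c_x)=N+v-\sum_xc_x$ forced triangles, which gives $h(M)\le1+\sum_x(c_x-1)$. The links have $2(N+v)$ vertices in total, so taking expectations and using Proposition~\ref{sep} yields
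$$h(M)\le1+\frac{2(N+v)-8v}{20}=1+\frac{N-3v}{10}\le\frac N{10},$$
as required.
\end{proof}

This bound is too weak when $N$ is close to $7v/2$. Our main lemma covers that range and is exact for connected sums of boxes. For a manifold with $v$ vertices and $N$ facets, put
$$D=2N-7v+24.$$

\begin{lemma}\label{crux}
Every $4$-partite manifold $M$ has $h(M)\le D/12$. In particular, $D\ge0$.
\end{lemma}

The inequality $D\ge0$ is the three-dimensional case of the balanced lower bound theorem~\cite{GKN,KN}, and a bound for the first Betti number in terms of $D$ was proved by algebraic means in~\cite{JMNS}.

\begin{proof}
Let $v_i$ be the number of vertices in the $i$th part and $e_i$ the number of edges which avoid that part. Call the vertices of the fourth part \emph{centres} and the triangles containing no centre \emph{walls}. There are $N/2$ walls and each lies in the links of exactly two centres, which we call neighbours. Since the dual graph is connected, we can order the centres so that each one except the last has a later neighbour. Assign each wall to the later of its two centres.

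We begin the list with the triangles which contain a centre. If the link of a centre $x$ has $m$ vertices, then the triangles containing $x$ correspond to its $3m-6$ edges. We list those outside a spanning tree first and the others by removing leaves, so that, as before, $m-1$ of them are forced. This leaves at most $2m-5$ unforced triangles, one fewer than the number of facets containing $x$. In total, at most $N-v_4$ of the triangles containing a centre are unforced.

Now let $e$ be an edge containing no centre. Its link is a cycle of length at least four on which centres alternate with the vertices that complete $e$ to a wall. Let $x$ be the latest centre on this cycle. The two walls which contain $e$ and lie in the link of $x$ are both assigned to $x$, while every other wall containing $e$ is assigned to an earlier centre. We say that $e$ \emph{joins} these two walls. This defines a graph on the walls, whose components we call \emph{patches}. All walls in a patch are assigned to the same centre.

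We list the patches in the order of their centres, arranging each patch so that every wall but the first is joined to an earlier one. If $e$ joins a wall to an earlier one, then that wall is the last triangle containing $e$. Thus, each patch contains at most one unforced wall.

To count the patches, call a pair $(\tau,e)$, where $e$ is an edge of the wall $\tau$, \emph{loose} if $\tau$ is not one of the two walls joined by $e$. Observe that:
\begin{enumerate}
\item There are exactly $3N/2-2e_4$ loose pairs.
\item If a patch is not the whole link of its centre, then it contributes at least three loose pairs. Indeed, the edges lying in exactly one of its walls form a non-empty graph with all degrees even, so there are at least three of them, and each forms a loose pair with that wall.
\item At most one patch is the whole link of its centre, since a centre with a later neighbour has a wall in its link which is not assigned to it.
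\end{enumerate}
Hence, there are at most $N/2-2e_4/3+1$ patches and
$$h(M)\le\frac N2-\frac{2e_4}3-v_4+2.$$
The same holds for each of the four parts. Since $\sum_ie_i=2(N+v)$ and $\sum_iv_i=v$, averaging gives
$$h(M)\le\frac N2-\frac{N+v}3-\frac v4+2=\frac D{12},$$
as required.
\end{proof}

Let $n$ be a large multiple of $4$ and let $\mathcal K$ be the complete $4$-partite $4$-uniform hypergraph with parts $V_1,\dots,V_4$, each of order $n/4$.

\begin{proposition}\label{count}
There is an absolute constant $C$ such that the number of manifolds in $\mathcal K$ with $v$ vertices and $N$ facets is at most $C^Nn^{v+D/12}$ if $N\le14n$ and at most $C^Nn^{3N/11}$ if $N>14n$.
\end{proposition}

\begin{proof}
Each isomorphism type has at most $n^v$ copies. If $N\le14n$, then Claim~\ref{code} and Lemma~\ref{crux} bound the number of types by $2^{17N}(14n)^{D/12}$, which suffices because $D\le2N$. If $N>14n$, then $v\le n<N/14$ and $N\le n^2$, so Claims~\ref{code} and~\ref{tenth} give at most $2^{17N}n^{N/5+N/14}$ manifolds. It remains to note that $1/5+1/14<3/11$.
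\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the random hyperplane construction of~\cite{GRS}. Let $q$ be a prime with $q^4\ge n$ and identify $V_1$ with an arbitrary subset of $\F_q^4$. For each $\tau\in V_2\times V_3\times V_4$, choose an affine function $f_\tau:\F_q^4\to\F_q$ independently and uniformly at random. Let $\mathcal H$ be the subgraph of $\mathcal K$ whose edge set $\mathcal E$ consists of all $(x,\tau)$ with $f_\tau(x)=1$. Clearly,
$$\E[|\mathcal E|]=\frac{n^4}{256q}.$$

\begin{claim}\label{indep}
Any $k$ facets of a manifold in $\mathcal K$ all lie in $\mathcal E$ with probability $q^{-k}$.
\end{claim}

\begin{proof}
Each $\tau$ lies in at most two of these facets, and the values of a uniformly random affine function at two distinct points are independent and uniform.
\end{proof}

By Bertrand's postulate, we may take $2Cn^{2/7}\le q\le4Cn^{2/7}$. Since $D\ge0$, we have
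$$v+\frac D{12}\le v+\frac D7=\frac{2N+24}7,$$
and $3N/11$ satisfies the same bound. For each $N$ there are at most $4N$ values of $v$, so Proposition~\ref{count} and Claim~\ref{indep} show that the expected number of manifolds in $\mathcal H$ is at most
$$\sum_{N\ge1}4NC^Nn^{(2N+24)/7}q^{-N}\le n^{24/7}\sum_{N\ge1}4N2^{-N}=O\left(n^{24/7}\right).$$
On the other hand, $\E[|\mathcal E|]=\Omega(n^{26/7})$. Deleting one edge from each manifold therefore leaves $\Omega(n^{26/7})$ edges on average, which proves Theorem~\ref{main}.

\subsection{Proof of Theorem \ref{second}}

Recall that a simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. By a \emph{punctured} sphere, we mean a triangulated $3$-sphere with one facet removed.

\begin{claim}\label{leaf}
Let $M\in\mathcal T$ be a sphere in $\mathcal K$ and let $\sigma$ be one of its facets. Then $M-\sigma$ contains all but one of the facets of some flag $3$-sphere in $\mathcal K$.
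\end{claim}

\begin{proof}
We use induction on the number of facets. If $M$ is flag, there is nothing to prove. Otherwise, since $M$ is $4$-partite and has no empty triangle, there is an edge $\rho$ of $\mathcal K$ which is not a facet of $M$ but all of whose triangles are faces. By Alexander's theorem, the boundary of $\rho$ cuts $M$ into two balls, each with at least two facets. Adding $\rho$ to the ball which does not contain $\sigma$ gives a smaller sphere $M'$ in $\mathcal K$.

Three pairwise adjacent vertices of $M'$ form a triangle of $M$. If this triangle lies in the other ball, then its vertices all belong to $\rho$, so it is a face of $M'$ in either case. Hence, $M'\in\mathcal T$ and we may apply the induction hypothesis to $M'$ and $\rho$.
\end{proof}

It therefore suffices to destroy the punctured flag spheres. We use the theorem of Davis and Okun~\cite{DO}, which confirms the Charney--Davis conjecture in dimension three: every flag $3$-sphere with $v$ vertices and $N$ facets satisfies
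\begin{equation}\label{DOineq}
N\ge4v-16.
\end{equation}

\begin{claim}\label{flag}
Every flag $3$-sphere in $\mathcal K$ other than a box has at least $24$ facets. Moreover, there is an absolute constant $C_1$ such that, for all $N\ge24$, the number of flag $3$-spheres in $\mathcal K$ with $N$ facets is at most $C_1^Nn^{(3N+38)/11}$.
\end{claim}

\begin{proof}
A manifold in $\mathcal K$ has at least two vertices in each part. If $v\le9$, then three parts contain exactly two, so every vertex in the remaining part has the same octahedron as its link. As each triangle lies in two facets, the manifold is a box. Otherwise, $v\ge10$ and~\eqref{DOineq} gives $N\ge24$.

For $24\le N<112$, there are boundedly many isomorphism types and each has at most $n^v$ copies, where $v\le N/4+4\le(3N+38)/11$. For $N\ge112$,~\eqref{DOineq} gives
$$v+\frac D{12}=\frac{5v}{12}+\frac N6+2\le\frac{13N}{48}+\frac{11}3\le\frac{3N+38}{11},$$
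so the bound follows by summing Proposition~\ref{count} over $v$.
\end{proof}

Let $A$ be a large constant and construct $\mathcal H$ as before, but now with $An^{3/11}\le q\le2An^{3/11}$. Let $\mathcal F$ be the family of punctured flag spheres in $\mathcal H$ other than punctured boxes. Since $(3N+38)/11=4+3(N-2)/11$, Claims~\ref{indep} and~\ref{flag} give
\begin{equation}\label{Fbound}
\E[|\mathcal F|]\le\sum_{N\ge24}NC_1^Nn^{(3N+38)/11}q^{-(N-1)}\le\frac{n^4}q\sum_{N\ge24}NC_1^NA^{2-N}.
\end{equation}

The expected number of punctured boxes has order $n^8q^{-15}$, which exceeds the number of edges by a factor of order $n^{2/11}$. We therefore cannot delete them one at a time. Following the proof of~\cite[Lemma~1]{CPZ}, we delete them in families. Define the \emph{root} of a punctured box to be its unique edge which is disjoint from the missing one.

\begin{lemma}\label{roots}
Let $\mathcal B$ be the set of edges of $\mathcal H$ which are the root of some punctured box in $\mathcal H$. Then
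$$\E[|\mathcal B|]\le2A^{-11}\frac{n^4}q.$$
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of tuples $(x_0,x_1,y_0,y_1,z_0,z_1,w_0,w_1)$, with $x_0\in V_1$, $x_1\in\F_q^4\setminus\{x_0\}$ and distinct pairs $y_0,y_1\in V_2$, $z_0,z_1\in V_3$ and $w_0,w_1\in V_4$, such that
$$f_{(y_j,z_k,w_l)}(x_i)=1\qquad\text{for all }(i,j,k,l)\in\{0,1\}^4\setminus\{(1,1,1,1)\}.$$
Note that $x_1$ need not lie in $V_1$. The fifteen conditions are independent, so $\E[|\mathcal P|]\le n^7q^4q^{-15}$.

Every edge $(x_0,y_0,z_0,w_0)\in\mathcal B$ extends to a member of $\mathcal P$. Each of the seven functions which is required to equal $1$ at $x_1$ also equals $1$ at $x_0$, and hence on the whole line through $x_0$ and $x_1$. We may therefore replace $x_1$ by any of the $q-1$ points of this line other than $x_0$ and remain in $\mathcal P$. Thus, $(q-1)|\mathcal B|\le|\mathcal P|$ and
$$\E[|\mathcal B|]\le2n^7q^{-12}\le2A^{-11}\frac{n^4}q,$$
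as required.
\end{proof}

Delete all edges in $\mathcal B$ and one edge from each member of $\mathcal F$. By Claim~\ref{leaf}, the resulting hypergraph contains no member of $\mathcal T$. If $A$ is sufficiently large, then~\eqref{Fbound} and Lemma~\ref{roots} show that $\E[|\mathcal B|+|\mathcal F|]\le\frac12\E[|\mathcal E|]$. Hence, for some choice of the functions $f_\tau$, at least $n^4/(512q)=\Omega(n^{41/11})$ edges remain, which proves Theorem~\ref{second}.

\subsection{Spheres with empty triangles}\label{empty}

The argument above does not extend to all spheres. To see why, fix vertices $a,b,c$ and, for each $j\in\mathbb Z/k\mathbb Z$ with $k\ge3$, let $\Delta_j$ be the disc obtained by removing the face $abc$ from the octahedron with parts $\{a,a_j\}$, $\{b,b_j\}$ and $\{c,c_j\}$. Coning each $\Delta_{j-1}\cup\Delta_j$ from a new vertex $x_j$ gives a $3$-sphere $M_k$ with $4k+3$ vertices and $14k$ facets, in which $abc$ is an empty triangle. These spheres have the same limiting ratio of vertices to facets as the connected sums of boxes, but they contain no punctured box. They do contain the hypergraph $B$ formed by removing from a box two edges that share a triangle, and this can be excluded by using linear structure on all four parts, as in~\cite{CPZ}.

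\begin{proposition}\label{multi}
There are $4$-uniform hypergraphs with $n$ vertices and $\Omega(n^{15/4})$ edges which contain no copy of $B$, and hence no $M_k$ and no connected sum of boxes.
\end{proposition}

\begin{proof}
Let $T$ be a uniformly random multilinear form on four copies of $\F_q^4$ and take as edges the quadruples on which $T=1$. Their expected number is $(1+o(1))q^{15}$. Up to a permutation of the parts, a copy of $B$ consists of pairs $u_i^0\ne u_i^1$ with $T(u_1^{\varepsilon_1},\dots,u_4^{\varepsilon_4})=1$ whenever $\varepsilon_2\varepsilon_3\varepsilon_4=0$. These equations force each pair to be linearly independent, and for such pairs the fourteen values are independent and uniform. The expected number of copies is therefore $O(q^{18})$.

By multilinearity, the equations remain true if each $u_i^1$ is replaced by any point other than $u_i^0$ on the affine line through $u_i^0$ and $u_i^1$. Thus, every edge which occurs as $(u_1^0,\dots,u_4^0)$ does so at least $(q-1)^4$ times. The expected number of such edges is $O(q^{14})$, and deleting them destroys every copy of $B$.
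\end{proof}

A single multilinear form has too little randomness for Claim~\ref{indep} to hold, and we have not been able to bound the number of other spheres in this hypergraph. Whether $\ex(n,S^3)=O(n^{26/7})$ is therefore left open.

\end{document}
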